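# Accelerator Modes and the End of Correspondence: The Coding Length of Polygonal Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors and uniformly in all parameters, how many symbols of a typical trajectory in the regular $M$-gon can be predicted when its initial angle is known to within $\varepsilon$. For a fixed coarse code there are four regimes, $\varepsilon^{-1/2}$, $M^{1/3}$, $(M/\varepsilon)^{1/6}$ and $(M\varepsilon)^{-1/2}$, where Mantica's heuristic theory has two. In particular, the average coding length leaves that of the circle after $M^{1/3}$ rebounds, rather than $M^{1/2}$. For polygonal stadia, and for many-sided convex polygons with arbitrary angles, we prove that a beam splits after $(M\varepsilon)^{-1/2}$ rebounds, up to the square root of a logarithm.

*PACS 05.45.-a, 05.45.Mt*

## I. Introduction

A polygon with many sides looks like a curved table, and for some time it is about as predictable as one. Mantica [1] proposed to measure this time, treating the number $M$ of sides as a semi-classical parameter. He divided the boundary into $S$ cells and studied the *average coding length* $A_M(\varepsilon)$: the mean number of rebounds whose cells can be foretold under an uncertainty $\varepsilon$ in the initial angle. For the regular polygon he obtained

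$$
A_M(\varepsilon)\simeq
\begin{cases}
\frac{\pi}{2}(S\varepsilon)^{-1/2}, & M\varepsilon\gg1,\\[2pt]
\frac{\pi}{2}(M\varepsilon)^{-1/2}, & M\varepsilon\ll1.
\end{cases}
\tag{1}
$$

The first line is the law of the circle, so correspondence should last about $\sqrt M$ rebounds. For the stadium he found a logarithmic first line, and a second line of the same form.

Eq. (1) rests on three assumptions: successive rebounds are independent, vertices are negligible when $M\varepsilon\gg1$, and a vertex causes an immediate error when $M\varepsilon\ll1$. In this paper we dispense with all three. The last two turn out to be false, and each line of eq. (1) is wrong by a power of $M$ in part of its range. The first line fails because the polygon has *accelerator modes*, trajectories along which the small deflections due to the flat sides add up coherently.

Sect. II reviews earlier work and Sect. III fixes the definitions. Sect. IV gives the law that replaces eq. (1), and Sect. V treats the stadium. The Conclusions say what remains open. The proofs are in the three Appendices.

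## II. Complexity in Polygonal Billiards

Vega, Uzer and Ford [2] observed an effective instability in many-sided polygons, and [1] was written in part to explain it. Later work on regular polygons with large $M$ includes numerical and phenomenological studies of collision and escape statistics [3].

Rigorous results mostly concern a fixed table. In a convex rational polygon the number of itineraries of length $n$ is of order $n^3$ [4], and its asymptotics are known for regular polygons [5]. In an arbitrary polygon, the number of singular rays seen from a point is quadratic on average [6]. Almost surely, and for large $n$, a precision slightly finer than $n^{-3}$ determines $n$ rebounds [7]. In the other direction, Scheglov [8] bounded the splitting time of parallel beams in irrational triangles in terms of the arithmetic of their angles. A correspondence time requires two-sided estimates that are uniform in both $M$ and $\varepsilon$, and we know of none in the literature.

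Several of our tools are borrowed. Accelerator modes are familiar from the standard map [9]. The parity rule that produces them here has a counterpart in the periodic and drifting directions of the infinite staircase [10]. Appendix A uses the first moment count of [6], Veech's affine symmetries [11], and a non-divergence argument in the style of [12]. It also uses the angular Fourier analysis of Forni and Moll [13]. Inequality (A2) is a variant of the energy estimate in [14], where it is likewise applied to functions supported on long segments that avoid the vertices. What we add to it is the local use of capacity along the boundary, which yields the dependence on $M$.

## III. Beams, Symbols and the First Error

Let $Q$ be a convex polygon and $\Gamma$ the union of the sides on which rebounds are registered. A state is a pair $(l,\beta)$, where $l\in\Gamma$ and $\beta\in(0,\pi)$ is the angle between the outgoing ray and the positively oriented side. The return map $T$ to $\Gamma$ preserves the probability measure

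$$d\mu=\frac{\sin\beta\,dl\,d\beta}{2|\Gamma|}.$$

The *beam* of a state consists of all trajectories leaving $l$ at an angle that differs from $\beta$ by less than $\varepsilon$. Its *splitting time* $V$ is the least $n$ such that one of them reaches a vertex at or before its $n$-th return to $\Gamma$.

For the regular $M$-gon, inscribed in the unit circle, $\Gamma$ is the whole boundary. Write $M=SB$, with integers $S\ge2$ and $B\ge1$, and give side $k$ the symbol $\lfloor k/B\rfloor \bmod S$. The *first error time* $N$ is the least $n$ such that two trajectories of the beam have different $n$-th symbols. Clearly $N\ge V$, with equality when $B=1$. We put

$$A_M(\varepsilon)=\int N\,d\mu .$$

Thus $N-1$ symbols are determined by the available information. This is the quantity defined in [1] by inverting the number of bits necessary and sufficient for a forecast. We use the canonical average, which is mentioned there as an alternative to fixing the starting point. Ref. [1] also illustrates the definition by a game with two shots. Our lower bounds apply to any two shots of the beam. Our upper bounds use well-chosen shots, and say nothing about a prescribed pair.

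Throughout,

$$q=\max\{1,(M\varepsilon)^{-1/2}\}.$$

## IV. The Polygonal Circle: Four Regimes

Define

$$
\Psi=q+\min\left\{(S\varepsilon)^{-1/2},\ (qB)^{1/3}\right\}. \tag{2}
$$

**Theorem 1.** *In the regular $M$-gon:*

*(a) There are absolute constants $c,C>0$ such that $c\Psi\le A_M(\varepsilon)\le C\Psi$ whenever $2\pi/M\le\varepsilon\le1$.*

*(b) For every $\eta>0$ there is $K$ such that, for all $M\ge K$, all divisors $S\ge2$ of $M$ and all $\varepsilon\in(0,1]$,*

$$\mu\left(\Psi/K\le N\le K\Psi\right)\ge1-\eta .$$

For fixed $S$, the comparison with eq. (1) is the following.

| Uncertainty | Order of $N$ | Eq. (1) |
|---|---|---|
| $M^{-2/3}\le\varepsilon\le1$ | $\varepsilon^{-1/2}$ | $\varepsilon^{-1/2}$ |
| $M^{-1}\le\varepsilon\le M^{-2/3}$ | $M^{1/3}$ | $\varepsilon^{-1/2}$ |
| $M^{-2}\le\varepsilon\le M^{-1}$ | $(M/\varepsilon)^{1/6}$ | $(M\varepsilon)^{-1/2}$ |
| $\varepsilon\le M^{-2}$ | $(M\varepsilon)^{-1/2}$ | $(M\varepsilon)^{-1/2}$ |

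In the circle, the $n$-th footprint of the beam lies in an arc of length $4n\varepsilon$ with uniformly distributed centre. Hence $\mu(N\le n)\le CS\varepsilon n^2$, and $A_\infty\ge c(S\varepsilon)^{-1/2}$. By part (a), therefore, *the average coding length of the polygon falls below the order of that of the circle at $\varepsilon\asymp M^{-2/3}$, after about $M^{1/3}$ rebounds.* In the third regime, the lower bound in (b) contradicts eq. (1) for the mean as well, and also in the two-shot game.

The mechanism is easy to describe. Suppose that a ball hits a side at a quarter of its length. The normal there is tilted by about $\pi/2M$ from the radius, and the next chord is longer or shorter by one side. If the previous chord spanned a whole number of sides, the ball lands on a quarter point again. After $n$ rebounds it has gained or lost about $n^2/2$ sides.

A beam with $M\varepsilon\ll1$ usually misses this resonance. It contains instead a resonance of period about $q$, which drifts by $n^2/q$ sides. A cell boundary falls in the resulting gap when $n\cdot n^2/q\approx B$, and this gives the last term of eq. (2).

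Inverting Theorem 1(b) gives the number $\Lambda(n)$ of bits of the angle needed to predict $n$ symbols. For fixed $S$, with high probability and up to an additive constant,

$$
\Lambda(n)=
\begin{cases}
2\log_2 n, & n\ll M^{1/3},\\
6\log_2 n-\log_2M, & M^{1/3}\ll n\le M^{1/2},\\
2\log_2 n+\log_2M, & n\ge M^{1/2}.
\end{cases}
\tag{3}
$$

Extending a forecast by a bounded factor across $n\approx M^{1/3}$ thus costs $\frac13\log_2M$ additional bits.

## V. The Polygonal Stadium and Other Convex Tables

The stadium has no rotational symmetry, and its polygonal approximations must be followed far beyond the logarithmic time during which the curved table is a guide. The splitting time can nevertheless be estimated.

**Theorem 2.** *Fix $D\ge1$. Let $Q$ be a convex polygon with at most $DM$ vertices, lying between the discs of radii $1/D$ and $D$ centred at the origin. Let $\Gamma$ consist of $M$ sides, with lengths between $1/(DM)$ and $D/M$. For every $\eta>0$ there is $K=K(\eta,D)$ such that, for $M\ge K$ and $0<\varepsilon\le1/M$,*

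$$
\mu\left(q/K\le V\le Kq\sqrt{\log 2q}\right)\ge1-\eta. \tag{4}
$$

*For the regular polygon the factor $\sqrt{\log2q}$ can be omitted.*

The theorem applies to the quarter stadia of [1], with $\Gamma$ the polygonal arc. For the code in which each side has its own symbol, it establishes the exponents of both $M$ and $\varepsilon$ in the law $(M\varepsilon)^{-1/2}$. The angles need not be rational multiples of $\pi$.

## VI. Conclusions: How Long Does Correspondence Last?

For the circle, correspondence lasts a power of the semi-classical parameter, as [1] argued, but the power is $1/3$. Theorem 1 gives the order of the typical coding length at every precision and every resolution of the code.

Several questions remain. For $\varepsilon<2\pi/M$ our upper bound holds in probability, and we have not proved it for the mean. We have not determined numerical prefactors. In the stadium we do not know whether the logarithm in eq. (4) is needed, and we have not estimated the delay between a split and an error in a coarse code. Does a chaotic table also hide intermediate regimes in that delay?

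## APPENDIX A: The Splitting Time

Here we prove Theorem 2. Constants $C$ depend only on $D$. We discard the states with $\sin\beta<2\varepsilon$, which have measure $O(M^{-2})$.

### 1. Flights, vertices and the lower bound

A *flight* is a piece of trajectory between consecutive returns to $\Gamma$.

**Lemma 1.** *(i) Outside a set of measure $C\kappa$, any $n$ prescribed consecutive flights have total length between $\kappa n/2$ and $n/\kappa$.*

*(ii) Let $E$ be a set of rays entering vertices, of total angular measure $|E|$. Consider the states whose beam contains a trajectory that arrives along a ray of $E$, at or before its $n$-th return and after a path of length at most $\ell$. They have measure at most $C\varepsilon n\ell|E|$.*

*Proof.* (i) The flights fill at most the whole phase volume, so their mean length is at most $\pi|Q|/|\Gamma|\le C$. A line meeting $(1-s)Q$ cuts from $Q$ a chord of length at least $2s/D$. By Crofton's formula, the other chords have measure at most $Cs$. A flight is therefore shorter than $\kappa$ with probability at most $C\kappa$. Apply Markov's inequality to the total length and to the number of short flights.

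(ii) Follow the rays of $E$ backwards to their $m$-th encounter with $\Gamma$, where $m\le n$, and let $\beta^*$ be the angle there. The point reached is a piecewise smooth function of the direction of the ray. Where the path has length at most $\ell$, its derivative is at most $\ell/\sin\beta^*$ in modulus. At this point, the retained states whose beam contains $\beta^*$ satisfy $\sin\beta\le2\sin\beta^*$. Their weight $\int\sin\beta\,d\beta$ is thus at most $4\varepsilon\sin\beta^*$. Integrate over $E$ and sum over $m$. ∎

Until a vertex is met, all trajectories of the beam hit the same sides and unfold to a plane sector. Let $\ell_n$ be the length of the first $n$ flights of the central trajectory. If $V\le n$, a vertex is reached after a path of length at most $\ell_n+2D$. If $V>n$, the beam sweeps a sector of half-angle $\varepsilon$ and radius $\ell_n-2D$ without meeting a vertex.

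Taking for $E$ all rays, so that $|E|\le\pi DM$, we get

$$\mu(V\le n)\le C\kappa+\frac{Cn^2}{\kappa q^2}+O(M^{-2}).$$

This proves the lower bound in eq. (4).

### 2. The upper bound for convex tables

Glue two copies of $Q$ along their sides and remove the vertices. Billiard trajectories become geodesics of this flat surface. On its unit tangent bundle, let $X$ and $X^\perp$ generate parallel motion along and across the velocity. In a flat coordinate $\zeta$, with direction $\theta$,

$$X=\partial_++\partial_-,\qquad X^\perp=i(\partial_+-\partial_-),\qquad \partial_+=e^{i\theta}\partial_\zeta,\quad \partial_-=e^{-i\theta}\partial_{\bar\zeta}.$$

Let $u$ be real, Lipschitz and compactly supported, and let $u=\sum u_k$ be its decomposition into angular Fourier modes. Norms refer to area times $d\theta/2\pi$. The two fields commute and preserve volume, so integration by parts gives $\|\partial_+u_k\|^2=\|\partial_-u_k\|^2=:a_k$. The $a_k$ are summable, and

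$$
\operatorname{Re}\left\langle (Xu)_k,-i(X^\perp u)_k\right\rangle=a_{k-1}-a_{k+1}. \tag{A1}
$$

Summing over $k=1,3,5,\dots$ and using Cauchy–Schwarz,

$$
\int|\nabla u_0|^2=4a_0\le4\|Xu\|\,\|X^\perp u\|. \tag{A2}
$$

Take $L\ge2D$ and $w=\varepsilon L$. For a unit vector $z$, let $\lambda(z)$ be the supremum of the $\lambda$ for which the rectangle $(-\lambda L,\lambda L)\times(-\lambda w,\lambda w)$ immerses isometrically in the surface, centred at $z$ and with first axis along $z$. Put

$$u=\min\{1,\max\{0,\lambda-1\}\}.$$

Inclusion of rectangles shows that $u$ is Lipschitz, with $|Xu|\le1/L$ and $|X^\perp u|\le1/w$. It vanishes within distance $w$ of the vertices. By (A2), $\int|\nabla u_0|^2\le C/(Lw)$.

If a function $f$ on the unit square vanishes within distance $r$ of a corner, then

$$
\int_{\text{boundary}}f^2\le C\log(2+1/r)\int|\nabla f|^2. \tag{A3}
$$

Indeed, radial integration and Cauchy–Schwarz bound the mean of $f$ on the unit quarter circle by $C\sqrt{\log(2+1/r)}\,\|\nabla f\|$. The Poincaré and trace inequalities control $f$ minus this mean.

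To each side of $\Gamma$ attach the trapezoid $\{sy: y\text{ in the side},\ 1-1/M\le s\le1\}$. These trapezoids have disjoint interiors, and are uniformly bi-Lipschitz to a square of side $1/M$. Apply (A3) to $u_0$ in each of them and sum. Since $1/(Mw)\le q^2$,

$$\int_\Gamma u_0^2\,dl\le\frac{C\log 2q}{MLw}=\frac{Cq^2\log2q}{L^2}.$$

As $u\ge0$, it follows that $\int u\,d\mu\le C\int_\Gamma u_0\,dl\le Cq\sqrt{\log2q}/L$.

Now let $L=\kappa n/12\ge2D$. Suppose that $V>2n$, and that the first $n$ flights and the next $n$ flights each have total length at least $6L$. The rectangle with $\lambda=2$ centred at $T^nz$ then lies in the sector swept by the beam, so $u(T^nz)=1$. By Lemma 1(i) and the invariance of $\mu$,

$$\mu(V>2n)\le C\kappa+\frac{Cq\sqrt{\log2q}}{\kappa n}+O(M^{-2}).$$

This proves eq. (4).

### 3. Removing the logarithm for the regular polygon

Put $\delta=\pi/M$. Glue each side $e$ of the regular polygon $Q$ by a translation to the side $-e$ of a second polygon $-Q$. Unfolded trajectories are straight lines on the resulting surface $\mathcal Y$.

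Regard the hyperbolic plane as the set of matrices $g$ of determinant $\pm1$, modulo left multiplication by orthogonal matrices. The distance is $2\log\|gh^{-1}\|$, the origin $o$ is the identity, and boundary points correspond to directions. Let $\rho(g)$ be the largest distance from a point of $g\mathcal Y$ to the vertices. The function $\log\rho$ is $\frac12$-Lipschitz, and is invariant under the affine automorphisms of $\mathcal Y$ that preserve the vertex set.

When a side or diagonal is horizontal, every horizontal cylinder of $\mathcal Y$ has circumference $2\cot\delta$ times its height. The horizontal shear by $2\cot\delta$ is therefore such an automorphism [11]. Composed with the reflection in the vertical axis, it gives an involution fixing the directions $0$ and $\delta$. Hence $\rho$ is invariant under the reflections in the sides of a regular ideal $M$-gon centred at $o$. These reflections generate a tiling of the hyperbolic plane.

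The inradius of a tile is $r_*=\log\cot(\delta/2)$, which lies between $\log M-1$ and $\log M$. At distance $\log M$ from $o$, the polygon $gQ$ has width at most $2M^{-1/2}$. Along its long axis, consecutive vertices are at most $2\pi M^{-1/2}$ apart. Thus $\rho\le CM^{-1/2}$ on all incircles of the tiling.

In the half-plane model, two adjacent sides of a tile can be taken to be $x=0$ and $x=2\cos\delta$. Its centre is then $e^{i\delta}$, and its incircle touches these sides at height $1$. Attach the horodisc $y>1$ to their common ideal vertex, and do likewise at every vertex. Within the tile, this horodisc lies between the perpendiculars from the centre to the two sides. The horodiscs are therefore disjoint, as are the inscribed discs, and the closures of the two families cover the plane. A point at depth at most $s$ in one of these sets is within $s+1$ of an incircle. At such a point,

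$$
\rho\le Ce^{s/2}M^{-1/2}. \tag{A4}
$$

Let $g_\vartheta$ multiply lengths by $\sqrt\varepsilon$ in the direction $\vartheta$, and by $1/\sqrt\varepsilon$ in the orthogonal direction. As $\vartheta$ varies, $g_\vartheta$ describes the circle of radius $\log(1/\varepsilon)>r_*$ about $o$.

Each disc or horodisc has the form $\{F<1\}$. Here $F$ is the hyperbolic cosine of the distance to the centre divided by $\cosh r_*$, or $F=1/y$, respectively. Depth greater than $s$ implies $F<2e^{-s}$. On our circle, the hyperbolic law of cosines and its limiting form give

$$F=c_1+c_2\sin^2(\vartheta-\vartheta_0),\qquad c_1,c_2\ge0 .$$

Moreover $c_1+c_2\ge1$. Otherwise the convex set $\{F<1\}$ would contain the whole circle and its interior, whereas the discs have smaller radius and no horodisc contains $o$. Consequently, for $s\ge2$, the set of $\vartheta$ with $F<2e^{-s}$ has at most $Ce^{-s/2}$ times the measure of the set with $F<1$. Summing over the two disjoint families, (A4) holds at $g_\vartheta$ outside a set of directions of measure $Ce^{-s/2}$.

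The initial direction $\vartheta$ has bounded density under $\mu$. A sector of radius $\ell$ and half-angle $\varepsilon$ around it is mapped by $g_\vartheta$ onto a set containing a square of side $\ell\sqrt\varepsilon/4$. If the sector is free of vertices, (A4) gives $\ell\le Ce^{s/2}q$. By Lemma 1(i), $V\le Ce^{s/2}q/\kappa$ outside a set of measure $C(\kappa+e^{-s/2}+M^{-2})$. ∎

## APPENDIX B: From the Regular Polygon to a Rotation

From now on $Q$ is regular, and constants are absolute unless they carry a subscript. We write $\|y\|$ for the distance from $y$ to the nearest integer.

### 1. The exact map and its model

Let the $n$-th rebound occur on side $k_n$, at the point

$$e^{i(2k_n+1)\delta}(\cos\delta+2ix_n\sin\delta),\qquad |x_n|\le\tfrac12,$$

with angle $\beta_n=b_n\delta$. In the variable $b$, the beam has half-width $M\varepsilon/\pi$. Lift the side indices to integers so that $j_n=k_{n+1}-k_n\in\{1,\dots,M-1\}$, and put $d_n=b_n-j_n$.

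The prolonged chord meets the circle in the arcs cut off by its two sides, whence $|d_n|\le1$. The law of reflection reads

$$
b_{n+1}=2j_n-b_n=b_n-2d_n. \tag{B1}
$$

Therefore

$$
|j_n-b_0|\le2n+1,\qquad |k_n-k_0-nb_0|\le n^2. \tag{B2}
$$

Conservation of angular momentum along the chord gives

$$\cos\delta\cos\beta_n+2x_n\sin\delta\sin\beta_n=\cos\delta\cos\beta_{n+1}-2x_{n+1}\sin\delta\sin\beta_{n+1}.$$

Since $\beta_n=(j_n+d_n)\delta$ and $\beta_{n+1}=(j_n-d_n)\delta$, this becomes

$$x_n+x_{n+1}=\tan(d_n\delta)\left[\cot\delta-(x_n-x_{n+1})\cot(j_n\delta)\right].$$

Thus

$$
x_n+x_{n+1}=d_n+e_n,\qquad e_n=-\delta\cot(j_n\delta)\,d_n(x_n-x_{n+1})+O(\delta^2). \tag{B3}
$$

In particular $|e_n|\le C/\min(j_n,M-j_n)$. If $b_0$ is an integer, there is the exact solution $k_n=k_0+nb_0$, $x_n=(-1)^nx_0$.

The *model* is the recursion (B1), (B3) with $e_n=0$, so that $j_n$ is the integer nearest to $b_n-x_n$. It makes sense for all real $b_0$. Adding an integer to $b_0$ adds the same integer to every $b_n$ and $j_n$. If $b_0=t+\alpha$ with $t$ an integer, the model orbit therefore has the form

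$$
k_n=k_0+nt+f_n(\alpha,x_0). \tag{B4}
$$

Put $y_n=(-1)^nx_n$. By (B1), $d_n\equiv(-1)^n\alpha \pmod 1$. For the billiard, then,

$$
y_n\equiv x_0-n\alpha-R_n \pmod1,\qquad R_n=\sum_{m<n}(-1)^me_m. \tag{B5}
$$

The model obeys the same formula with $R_n=0$.

Call a trajectory *$\kappa$-transversal* if $\kappa M\le b_0\le(1-\kappa)M$. Let

$$W(\alpha)=\sum_{l\in\mathbb Z}\frac1{(1+l^2)\,|\cos\pi l\alpha|}.$$

This function is finite almost everywhere, because termwise estimation shows that $W^{2/3}$ is integrable over a period.

**Lemma 2.** *(i) Suppose that $|R_m|<\|x_0-m\alpha-\frac12\|$ for $1\le m\le n$, as long as the billiard trajectory is defined. Then it meets no vertex in these rebounds, and $k_1,\dots,k_n$ are those of the model.*

*(ii) For a $\kappa$-transversal trajectory, with $M$ large depending on $\kappa$ and $n\le M^{2/3}$,*

$$|e_n|\le \frac{C_\kappa}{M},\qquad |R_n|\le C_\kappa\min\left\{\frac nM,\ \frac{W(\alpha)}M+\frac{n^2}{M^2}\right\}.$$

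*Proof.* (i) Mark the model by bars, and suppose that the sides agree up to rebound $m-1$. Then $y_m=\bar y_m-R_m\pm(j_{m-1}-\bar j_{m-1})$. By hypothesis $|\bar y_m-R_m|<\frac12$, while $|y_m|\le\frac12$. The integer term therefore vanishes, and $|y_m|<\frac12$.

(ii) The first two bounds follow from (B2) and (B3). For the last, substitute $d_m=x_m+x_{m+1}-e_m$ in (B3), and use (B2) and (B5). With $F_m=\|x_0-m\alpha\|^2$, we obtain for $m<n$

$$e_m=-\delta\cot(b_0\delta)(F_m-F_{m+1})+O_\kappa(n\delta^2).$$

The Fourier coefficients of $\|y\|^2$ are $O(1/(1+l^2))$. Also $\left|\sum_{m<n}(-1)^me^{-2\pi ilm\alpha}\right|\le1/|\cos\pi l\alpha|$. The alternating sums of $F_m$ are therefore $O(W(\alpha))$. ∎

### 2. Resonances

**Lemma 3.** *Let $a/r$ and $a'/r'$ be reduced fractions, with $r$ even and $r'$ odd. Let $x_0$ be such that neither model orbit meets $\pm\frac12$. If $n\ge12\max(r,r')$, then*

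$$|f_m(a/r,x_0)-f_m(a'/r',x_0)|\ge\frac{n^2}{72r}$$

*for at least $n/24$ values of $m\in[1,n]$.*

*Proof.* Take $\alpha=a/r$. The sequence $y_m$ has period $r$. So do the integers

$$\omega_m=y_{m+1}-y_m+\alpha=\alpha-(-1)^md_m,$$

whose sum over a period is the odd number $a$. Since $r$ is even, $d_m$ has period $r$ too. Its sum over a period is $-\sum(-1)^m\omega_m$, which is odd and hence nonzero. By (B1), $j_{m+r}-j_m=G$ is a constant with $|G|\ge2$. This is the accelerator mode.

For $a'/r'$, the same formula gives $d'_{m+r'}=-d'_m$. Hence $j'_m$ has period $2r'$.

Choose $p,p'\in[n/6,n/3]$, multiples of $r$ and $2r'$ respectively. The difference $\Delta_m$ of the two orbits satisfies

$$\Delta_{m+p+p'}-\Delta_{m+p}-\Delta_{m+p'}+\Delta_m=Gpp'/r .$$

For each $1\le m\le n/3$, one of the four terms has modulus at least $n^2/(72r)$. Each index occurs for at most four values of $m$. ∎

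The next lemma shows that nothing in the beam drifts faster, up to a constant factor.

**Lemma 4.** *Let $M\varepsilon\le1$ and $q\le\sqrt B$, and let the trajectories of the beam be $\kappa$-transversal. Suppose that the central value $\alpha$ is within $q^{-2}$ of a reduced fraction $a/r$, with $q\le r\le C_\kappa q$. Then, for large $M$ and $m\le n\le M^{2/3}$, every trajectory of the beam satisfies*

$$|k'_m-k_m|\le C_\kappa\, n(1+n/q),$$

*where $k_m$ refers to the central trajectory.*

*Proof.* Implied constants may depend on $\kappa$. Write $y_m=s(\xi_m)$, where $\xi_m=x_0-m\alpha-R_m$ and the sawtooth $s$ is reduction to $[-\frac12,\frac12)$. Since $1/M\le q^{-2}$, Lemma 2(ii) gives

$$\xi_{m+1}-\xi_m=-a/r+O(q^{-2}).$$

The same holds for the other trajectory, so $|\xi_m-\xi'_m|=O(n/q^2)$.

Consider a block of $2r$ consecutive times. Up to errors $O(1/r)$, the points $\xi_m \bmod 1$ with even $m$ run once through $r$ equally spaced points if $r$ is odd. They run twice through $r/2$ equally spaced points if $r$ is even. The same is true for odd $m$. The sum of $s$ over equally spaced points is $O(1)$, and the errors carry only $O(1)$ points across the jump. A complete block therefore contributes $O(1)$ to $\sum x_m=\sum(-1)^ms(\xi_m)$, and likewise to $\sum x'_m$.

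In a final incomplete block we compare the two trajectories. There $|x_m-x'_m|=O(n/q^2)$, except when $\xi_m$ is within $O(n/q^2)$ of the jump. By the spacing just described, this happens $O(1+n/q)$ times. Altogether,

$$\sum_{i<m}(x_i-x'_i)=O(1+n/q).$$

Now $b_m=b_0-2\sum_{i<m}(x_i+x_{i+1}-e_i)$ and $|j_m-b_m|\le1$. Hence $j_m-j'_m=O(1+n/q)$. Sum over $m$. ∎

### 3. From gaps to errors

Two orbits are *separated* at time $m$ if $\lfloor k_m/B\rfloor\ne\lfloor k'_m/B\rfloor$. Separation implies different symbols when $|k_m-k'_m|\le M-B$. This holds whenever the gap is at most $B$, or at most $M/2$.

Let $\tau(B)$ be the number of divisors of $B$. We shall use $\tau(B)\le2\sqrt B$ and $\tau(B)\log2B\le CB^{1/3}$.

**Lemma 5.** *Let $k_0$ and $t$ be independent and uniform modulo $B$. Let $f_m,f'_m$ be fixed integers with $|f_m-f'_m|\ge g>0$ for $m\in J\subset\{1,\dots,n\}$. The probability that the orbits $k_0+mt+f_m$ and $k_0+mt+f'_m$ are separated at no time in $J$ is at most*

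$$\frac{B+2n\tau(B)}{g|J|}.$$

*Proof.* We may take $g$ to be an integer smaller than $B$. Separation occurs if $k_0+mt$ lies in a certain interval of $g$ residues. Let $Z$ count these events for $m\in J$. Its mean is $g|J|/B$.

Given $k_0+mt$, the residue $k_0+m't$ is uniform in a class modulo $\gamma=\gcd(m-m',B)$. The covariance of the two events is thus at most $g\gamma/B^2$. Since $\sum_{i\le n}\gcd(i,B)\le n\tau(B)$,

$$\operatorname{Var}Z\le g|J|\,(B+2n\tau(B))/B^2 .$$

Apply Chebyshev's inequality. ∎

## APPENDIX C: The First Error Time

We now prove Theorem 1. For the central trajectory put $t=\lfloor b_0\rfloor$ and $\alpha=b_0-t$. Let $\mathbb P$ be the law under which $k_0,t,\alpha,x_0$ are independent and uniform. Then $\mu\le\frac\pi2\mathbb P$. Since $B$ divides $M$, Lemma 5 applies to the model orbits (B4), conditionally on $\alpha$ and $x_0$.

All lower bounds on $N$ beyond $N\ge V$ use one observation. By invariance, $k_m$ is uniform modulo $M$. The probability that a multiple of $B$ lies within $\Delta$ of $k_m$ for some $m\le n$ is therefore at most

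$$
n(2\Delta+1)/B. \tag{C1}
$$

If this does not happen, and the beam stays within $\Delta$ sides of its central trajectory, then $N>n$.

### 1. Wide beams

Let $M\varepsilon\ge1$, so that $\Psi=1+\min\{(S\varepsilon)^{-1/2},B^{1/3}\}$. By (B2) we may take $\Delta=nM\varepsilon+2n^2$ in (C1). This gives

$$\mu(N\le n)\le C\left(S\varepsilon n^2+n^3/B\right).$$

Together with $N\ge1$, it proves the lower bounds in (a) and (b) in this range.

For the upper bound in (a), reflection symmetry allows us to assume $b_0\le M/2$. Put $H=\lfloor M\varepsilon/\pi\rfloor-1$, so that $H\ge1$ and $H\asymp M\varepsilon$. The beam contains the exact trajectories

$$k_m=k_0+m(t+i),\qquad i=1,\dots,H+1 .$$

At time $B$ two neighbouring ones differ by exactly $B$ sides, so $N\le B$. If the extreme ones are separated at a time $m\le B$, so are two neighbouring ones, and this is an error. Lemma 5, with $J$ the integers in $[n/2,n]$, gives

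$$
\mu(N>n)\le C\,\frac{B+n\tau(B)}{n^2H},\qquad 1\le n\le B. \tag{C2}
$$

The beam also contains the initial value $t+\frac12$. For it, the model gives $j_m=t-m$ if $x_0>0$, and $j_m=t+1+m$ if $x_0<0$. Its gap from the exact trajectory with $i=1$ is $m(m\pm1)/2$.

If $b_0\ge8n$, then (B2) and (B3) give $|R_m|\le Cn/b_0$ for this trajectory, for all $m\le n$. By Lemma 2(i), it follows the model outside a set of $x_0$ of measure $Cn/b_0$. This last bound is trivial if $b_0<8n$. The density of $b_0$ is at most $Cb_0/M^2$, so the model fails with probability at most $Cn/M$.

For $4\le n\le\sqrt B$ the gaps are at most $B$, and they are at least $n^2/16$ for $m\ge n/2$. Lemma 5 yields

$$
\mu(N>n)\le\frac{CB}{n^3}+\frac{Cn}{M}\le\frac{C'B}{n^3},\qquad 1\le n\le\sqrt B, \tag{C3}
$$

the cases $n<4$ being trivial. In particular $\mu(N>n)\le CB^{-1/2}$ for $n>\sqrt B$. Summing (C3) and (C2),

$$A_M\le CB^{1/3}+C\sum_{n\le B}\left[\min\{B^{-1/2},B/n^2\}+\frac{\tau(B)}{n}\right]\le C'B^{1/3}.$$

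This is the required bound if $H\le B^{1/3}$, because $B/H\asymp(S\varepsilon)^{-1}$. If $H>B^{1/3}$, then (C2) alone gives

$$A_M\le1+C\sqrt{B/H}+C\tau(B)\log(2B)/H\le C'\left(1+(S\varepsilon)^{-1/2}\right).$$

Part (a) is proved. Markov's inequality gives the upper bound in (b) for $\varepsilon\ge2\pi/M$. Between $1/M$ and $2\pi/M$, the function $\Psi$ varies by a bounded factor and $N$ is nonincreasing in $\varepsilon$. It remains to treat $\varepsilon\le1/M$, where $\Psi=q+(qB)^{1/3}$.

### 2. Narrow beams: the lower bound

Fix a small $\eta>0$. It suffices to discard sets of total measure $C\eta$. For large $M$ we may thus assume that all trajectories of the beam are $\eta$-transversal.

Place $\alpha$ between consecutive fractions of the Farey sequence of order $P=\lceil2q/\eta\rceil$. An interval with an endpoint of denominator $r\le\eta P$ has length at most $2/(rP)$. There are at most $2r$ such intervals for each $r$, so together they have measure at most $4\eta$. We discard them.

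Every other interval has length less than $1/(4q^2)$. Among its two endpoints and their mediant, one has an even denominator and two have odd ones. We have therefore found reduced fractions, depending only on $\alpha$, with

$$
\left|\alpha-\frac ar\right|,\ \left|\alpha-\frac{a'}{r'}\right|<\frac1{4q^2},\qquad r\text{ even},\quad r'\text{ odd},\qquad q\le r,r'\le C_\eta q. \tag{C4}
$$

Both $t+a/r$ and $t+a'/r'$ belong to the beam, whose half-width is $1/(\pi q^2)$.

If $q\ge\sqrt B$, then $\Psi\le2q$, and the lower bound follows from $N\ge V$ and Theorem 2. If $q\le\sqrt B$, then $\Psi\le2(qB)^{1/3}\le2\sqrt B$. For $n\le\sqrt B$, Lemma 4 and (C1) give

$$\mu(N\le n)\le C\eta+C_\eta\left(\frac{n^2}B+\frac{n^3}{qB}\right).$$

The last term is below $\eta$ when $n$ is a sufficiently small multiple of $(qB)^{1/3}$.

### 3. Narrow beams: errors caused by acceleration

Suppose that $q\le c\sqrt B$, with $c=c(\eta)$ to be chosen. Take $n=\lceil K_1(qB)^{1/3}\rceil$ and the two trajectories supplied by (C4). Outside a set of $x_0$ of measure $4\eta$, the point $x_0-\frac12$ is at distance at least $\eta/r$ from $r^{-1}\mathbb Z$, and at least $\eta/r'$ from $r'^{-1}\mathbb Z$.

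For fixed $K_1$, each of the ratios $q/n$, $n^2/B$ and $nq/M$ is bounded by a constant times a positive power of $q^2/B$. Taking $c$ small therefore ensures three things:

1. We have $n\ge12\max(r,r')$, so Lemma 3 applies.
2. Both trajectories follow the model for $n$ rebounds, by Lemma 2, since $C_\eta n/M<\eta/\max(r,r')$.
3. Their gap is at most $3n^2\le B$, by (B2), so separation is an error.

By Lemmas 3 and 5, the probability that the model orbits are not separated by time $n$ is at most $C_\eta Bq/n^3\le C_\eta K_1^{-3}$. Choose $K_1$ to make this less than $\eta$, and then choose $c$. We obtain $N\le2K_1\Psi$ outside a set of measure $C\eta$.

### 4. Narrow beams: errors caused by a single split

Suppose finally that $q\ge c\sqrt B$. By the last assertion of Theorem 2, $V\le K_2q$ outside a set of measure $\eta$. We show that almost every split soon produces an error.

A ray entering a vertex has two continuations. The first leaves the end $x_0=\frac12$ of a side $k_0$, with some $b_0=t+\alpha$. The second leaves the end $x_0=-\frac12$ of side $k_0+1$, with $b_0+2$. These variables now describe the ray, and $\mathbb P$ denotes the uniform law of $(k_0,t,\alpha)$. A set $E$ of rays has angular measure $|E|=\pi M\,\mathbb P(E)$.

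In the model, the two continuations satisfy $j'_0=j_0+3$, $x'_1=x_1$ and $b'_1=b_1+4$. Hence

$$k'_m-k_m=4m\qquad(m\ge1).$$

Take $n=\lceil K_3\sqrt B\rceil$. By Lemma 5, the model orbits are separated by time $n$, except with probability $C/K_3$.

Given $\kappa>0$, discard a set of probability $C\kappa$ so that both continuations are $\kappa$-transversal and $\|m\alpha\|>\kappa/n$ for $1\le m\le n$. The last bound in Lemma 2(ii) gives

$$n|R_m|\le C_{\kappa,K_3}\frac{W(\alpha)+1}{\sqrt M}.$$

This is less than $\kappa$ outside a set whose probability tends to zero as $M\to\infty$, uniformly in $B$. By Lemma 2(i), both continuations then follow the model and avoid the vertices for $n$ rebounds. Since $4n\le M/2$ for large $M$, their separation is a difference of symbols.

Let $E$ be the set of all the exceptional rays. Choosing $\kappa$ small, $K_3$ large and then $M$ large makes $\mathbb P(E)$ as small as we wish. By Lemma 1(ii), the probability that the beam contains a ray of $E$ within $K_2q$ rebounds is at most

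$$C\varepsilon(K_2q)^2M\,\mathbb P(E)+O(M^{-2})=CK_2^2\,\mathbb P(E)+O(M^{-2})\le\eta .$$

In the remaining cases, take a trajectory of the beam that enters a vertex at rebound $V$. Its close neighbours on the two sides belong to the beam, and by continuity they follow the two continuations for $n$ more rebounds. Therefore

$$N\le V+n\le(K_2+2K_3/c)\,q\le(K_2+2K_3/c)\,\Psi .$$

This completes the proof of Theorem 1. ∎

## References

[1] G. Mantica, *Quantum algorithmic integrability: the metaphor of polygonal billiards*, arXiv:chao-dyn/9906018; Phys. Rev. E **61**, 6434 (2000).

[2] J. L. Vega, T. Uzer and J. Ford, Phys. Rev. E **48**, 3414 (1993).

[3] V. B. Kokshenev, *On chaotic dynamics in rational polygonal billiards*, SIGMA **1**, 014 (2005).

[4] J. Cassaigne, P. Hubert and S. Troubetzkoy, *Complexity and growth for polygonal billiards*, Ann. Inst. Fourier **52**, 835 (2002).

[5] J. Athreya, P. Hubert and S. Troubetzkoy, *Complexity for billiards in regular N-gons*, arXiv:2502.17627.

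[6] E. Gutkin and M. Rams, *Growth rates for geometric complexities and counting functions in polygonal billiards*, arXiv:0704.1975.

[7] T. Krueger, A. Nogueira and S. Troubetzkoy, *On the complexity of polygonal billiards*, arXiv:2312.04133.

[8] D. Scheglov, *Splitting time for irrational triangle billiards*, arXiv:1111.5871.

[9] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[10] W. P. Hooper, P. Hubert and B. Weiss, *Dynamics on the infinite staircase*, Discrete Contin. Dyn. Syst. **33**, 4341 (2013).

[11] W. A. Veech, Invent. Math. **97**, 553 (1989).

[12] D. Kleinbock and G. A. Margulis, Ann. of Math. **148**, 339 (1998).

[13] G. Forni and N. Moll, *Cohomological equation for geodesic flows on flat surfaces*, arXiv:2510.18128.

[14] OpenAI, *Ergodicity of triangular billiards with an irrational angle*, preprint (September 2026), github.com/openai/math, Sects. 4 and 5.
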